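\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks, linkcolor=red, citecolor=cyan}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\Occ}{Occ}

\title{Optimal Balance Constants for Arnoux--Rauzy Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal uniform factor-balance and letter-balance constants for Arnoux--Rauzy words over $d$ letters whose weak partial quotients are at most $h$, for all $d\ge2$ and $h\ge1$. With $K=\lceil (d-2)(h+4)/2\rceil$, the first is $K+\lfloor h/2\rfloor+2$. The second is $K+1$ if $K\le h+1$, and $K$ otherwise. This sharpens a theorem of Bowley, whose letter-balance constant is exponential in $d$ and whose uniform constant is not explicit.
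\end{abstract}

\maketitle

\section{Introduction}

\textit{Arnoux--Rauzy words} \cite{AR} play the role of Sturmian words over alphabets of arbitrary size. Let $\A$ be an alphabet with $d\ge2$ letters. To each $a\in\A$ we attach the substitution
$$\sigma_a(b):=\begin{cases} ab&\text{if } b\ne a,\\ a&\text{if } b=a.\end{cases}$$
A \textit{generating sequence} is a sequence $(a_n)_{n\ge0}$ in $\A$ that takes every value infinitely often. It determines the \textit{standard} word
$$\x:=\lim_{n\to\infty}\sigma_{a_0}\circ\cdots\circ\sigma_{a_{n-1}}(a_n),$$
and an infinite word is Arnoux--Rauzy if it has the same factors as some standard word. The lengths $k_0,k_1,k_2,\dots$ of the successive maximal runs of equal letters in $(a_n)_{n\ge0}$ are the \textit{weak partial quotients}.

We are interested in how evenly factors are spread through such a word. Write $|u|_w$ for the number of occurrences of $w$ in $u$, and let
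$$U(\x):=\sup\big\{|u|_w-|v|_w:\ w \text{ a nonempty word},\ u,v\text{ factors of }\x,\ |u|=|v|\big\}.$$
The word $\x$ is \textit{uniformly factor-balanced} when $U(\x)$ is finite. Bowley \cite{Bow} recently proved that an Arnoux--Rauzy word has this property exactly when its weak partial quotients are bounded, extending the case $d\le3$ due to Espinoza, Popoli, and Stipulanti \cite{EPS}. Our main result gives the best possible bound on $U(\x)$ for every alphabet and every bound on the quotients. Throughout, we set
$$K=K_{d,h}:=\left\lceil\frac{(d-2)(h+4)}{2}\right\rceil.$$

\begin{thm}\label{thm:factor}
Let $d\ge2$ and $h\ge1$. Every Arnoux--Rauzy word $\x$ over $d$ letters with weak partial quotients at most $h$ satisfies
$$U(\x)\le K_{d,h}+\left\lfloor\frac h2\right\rfloor+2,$$
and equality holds for some such word. In the other direction, every Arnoux--Rauzy word with a weak partial quotient equal to $k$ satisfies $U(\x)\ge\lceil k/2\rceil$.
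\end{thm}

\subsection{Words and balance}
Positions in a word are numbered from $0$. A \textit{factor} is a finite block of consecutive letters, and $\Occ_\x(w)$ is the set of positions at which $w$ begins in $\x$. We let $B(\x)$ be the supremum defined like $U(\x)$, but with $w$ ranging over single letters. Thus $\x$ is \textit{$C$-letter-balanced} when $B(\x)\le C$, and \textit{letter-balanced} when $B(\x)<\infty$.

Both $B$ and $U$ depend only on the set of factors, so we work with standard words. We use the basic fact that each factor of such a word occurs infinitely often. We write $\x^{(n)}$ for the standard word generated by $(a_m)_{m\ge n}$, so that $\x^{(n)}=\sigma_{a_n}(\x^{(n+1)})$. The papers \cite{BCS,Bow} use the mirror images of our substitutions, which produce the same sets of factors.

\subsection{History and motivation}
Sturmian words, which form the case $d=2$, are $1$-letter-balanced. Fagnot and Vuillon \cite{FV} studied their balance on longer factors, and obtained uniform bounds when the partial quotients are bounded. Larger alphabets behave differently: Cassaigne, Ferenczi, and Zamboni \cite{CFZ} built ternary Arnoux--Rauzy words with $B(\x)=\infty$, and Andrieu \cite{And} found one in which every vector of $\Z^3$ is the difference of the letter counts of two factors.

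These constructions use longer and longer runs in the generating sequence. Berth\'e, Cassaigne, and Steiner \cite{BCS} showed that this is unavoidable for $d=3$: if the weak partial quotients are at most $h$, then $B(\x)\le2h+1$. They also showed that this bound is optimal for $h=1$. For general $d$, Delecroix, Hejda, and Steiner \cite{DHS} obtained letter-balancedness when every letter occurs in the generating sequence with bounded gaps. B\v{r}inda, Pelantov\'a, and Turek \cite{BPT} gave a bound linear in $d$ for the $d$-bonacci word, whose generating sequence cycles through the alphabet.

The closest work to ours is \cite{Bow}. It proves $B(\x)\le C_{d,h}$ for all $d$, where $C_{3,h}=h+8$ and $C_{d,h}$ has order $(h+3)^{d-2}/d$ in general. Uniform factor-balancedness is then deduced, without an explicit constant, from the arguments of \cite{EPS}. Two directions are proposed in \cite[\S5]{Bow}. The first is to improve $C_{d,h}$, with $h+3$ suggested as the limit for three letters. The second is to prove balancedness under a growth condition $k_N\le f(N)$. We settle both.

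\subsection{Our methods}
The tools behind Theorem~\ref{thm:factor} also give the exact letter-balance constant.

\begin{thm}\label{thm:letter}
Let $d\ge2$ and $h\ge1$. The maximum of $B(\x)$ over all Arnoux--Rauzy words over $d$ letters with weak partial quotients at most $h$ is
$$\begin{cases}K_{d,h}+1&\text{if } d=2,\text{ or if } d=3\text{ and }h\ge2,\\ K_{d,h}&\text{otherwise.}\end{cases}$$
\end{thm}

\begin{rmk}
The first case occurs precisely when $K_{d,h}\le h+1$. For three letters the optimal constant is $3$ if $h=1$, in agreement with \cite{BCS}, and $\lceil h/2\rceil+3$ if $h\ge2$. For four letters it is $h+4$, whereas $C_{4,h}=\lceil((2h+13)(h+4)+2)/3\rceil$.
\end{rmk}

Our extremal examples also show that no growth condition can replace boundedness.

\begin{cor}\label{cor:growth}
Let $d\ge3$, and let $f\colon\N\to\{1,2,\dots\}$ tend to infinity. There is an Arnoux--Rauzy word over $d$ letters that is not letter-balanced and satisfies $k_N\le f(N)$ for all $N$.
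\end{cor}

In \S\ref{sec:identities} we express $B$ and $U$ exactly in terms of a walk on $\Z^{\A}$. This walk is not new: for $d=3$ it appears in \cite{BCS} and, as an explicit graph, in \cite{And}. Two lemmas describe how far it can go when runs have length at most $h$. Lemma~\ref{lem:control} confines it to an explicit region. As in the control lemma of \cite{Bow}, from which it takes its name, we track the total discrepancy of sets of letters. The new feature is to weigh a set against a disjoint set, with exactly one letter left over. Lemma~\ref{lem:construct} shows that the walk reaches the edge of this region. We deduce the main theorems in \S\ref{sec:main}, and prove the two lemmas in \S\ref{sec:control} and \S\ref{sec:construct}.

\section{Substitution and basic identities}\label{sec:identities}

\begin{ntn}
A \textit{state} is a vector $X\in\Z^\A$. For $P\subseteq\A$ and $a\in\A$ we put
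$$X(P):=\sum_{b\in P}X_b,\qquad L(X):=X(\A),\qquad \rho_a(X):=L(X)-X_a,$$
and call $\rho_a(X)$ the \textit{drift} of $a$. A \textit{move} with letter $a$ and \textit{error} $c\in\{-2,\dots,2\}$ replaces the coordinate $X_a$ by $L(X)+c$. It is \textit{exact} if $c=0$, and we write $M_a$ for the linear map given by the exact move. If $\ab(u):=(|u|_b)_{b\in\A}$, then $\ab(\sigma_a(u))=M_a\ab(u)$.

A \textit{path} is a sequence of states $0=X^0,X^1,\dots,X^T$ together with moves numbered $1,\dots,T$, where move $t$ takes $X^{t-1}$ to $X^t$. Its \textit{itinerary} is the word formed by the letters of its moves. The path is \textit{admissible} if its itinerary does not contain $h+1$ equal consecutive letters. Negating all states and errors of a path gives a path with the same itinerary.
\end{ntn}

\begin{obs}\label{obs:move}
A move with letter $a$ and error $c$ leaves $\rho_a$ unchanged, and adds the same number $\rho_a+c$ to $X_a$, to $L$, and to every $\rho_b$ with $b\ne a$. We call $\rho_a$ the drift of the move. In particular, a move with drift at least $2$ decreases none of these quantities.
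\end{obs}

Fix a standard word $\x$ with generating sequence $(a_n)_{n\ge0}$. Let $D_n$ be the set of endpoints of paths with itinerary $a_{m-1}a_{m-2}\cdots a_n$, where $m\ge n$ is arbitrary. Since exact moves fix $0$, we may always increase $m$. If the weak partial quotients are at most $h$, all these paths are admissible.

\begin{lem}[cf.\ \cite{BCS,And}]\label{lem:prefix}
Let $p_k$ be the prefix of $\x^{(n)}$ of length $k$. Then $D_n$ is the set of vectors
\begin{equation}\label{eq:four}
X=\ab(p_{k_1})-\ab(p_{k_2})-\ab(p_{k_3})+\ab(p_{k_4}),\qquad k_1,k_2,k_3,k_4\ge0.
\end{equation}
Consequently,
\begin{equation}\label{eq:B}
B(\x)=\max\big\{|X_a|:\ a\in\A,\ X\in D_0,\ L(X)=0\big\},
\end{equation}
where the maximum is read as $\infty$ if the set is unbounded.
\end{lem}

\begin{proof}
The prefixes of $\x^{(n)}$ are exactly the words $\sigma_{a_n}(p)a_n^{c}$, where $p$ is a prefix of $\x^{(n+1)}$ and $c\in\{0,1\}$. For a nonempty prefix we can take $p$ strictly shorter, by choosing $c=1$ whenever the prefix ends in $a_n$. By induction, the vectors $\ab(p_k)$ are exactly the endpoints of the paths defining $D_n$ whose errors all lie in $\{0,1\}$. The endpoint of a path depends linearly on its errors, and the numbers $c_1-c_2-c_3+c_4$ with $c_i\in\{0,1\}$ are precisely $-2,\dots,2$. This proves the first assertion.

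It follows that $\ab(u)-\ab(v)\in D_0$ for all factors $u,v$ of $\x$. Conversely, if (\ref{eq:four}) holds with $n=0$ and $L(X)=0$, then $k_1-k_2=k_3-k_4$. So $X$ is a difference $\ab(u)-\ab(v)$ for two factors of length $|k_1-k_2|$.
\end{proof}

To handle longer factors we need the positions at which they occur. The next lemma is a form of the known description of return words in episturmian words \cite{JV}, and we include a proof. Set
$$E_n(\x):=\big\{|\sigma_{a_0}\circ\cdots\circ\sigma_{a_{n-1}}(p)|:\ p\text{ a prefix of }\x^{(n)}\big\}.$$

\begin{lem}\label{lem:occ}
For $n\ge1$, the set $E_n(\x)$ is the set of occurrences of a nonempty factor of $\x$. Conversely, for each factor $w$ of $\x$ there are $n\ge0$ and a word $s$ such that $\Occ_\x(w)=|s|+E_n(\x)$ and every occurrence of $w$ is immediately preceded by $s$.
\end{lem}

\begin{proof}
Put $a=a_0$ and $\y=\x^{(1)}$. Let $\pi(i)$ be the length of the image under $\sigma_a$ of the prefix of $\y$ of length $i$. Then $E_{n+1}(\x)=\pi(E_n(\y))$. Cutting $\x$ before each $a$ recovers the images of the letters of $\y$, so for every word $w'$ we have
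\begin{equation}\label{eq:occ}
\Occ_\x(\sigma_a(w')a)=\pi(\Occ_\y(w')).
\end{equation}
The empty word occurs on $E_0=\N$, and the first assertion follows by induction.

The second assertion holds for the empty word, so let $w$ be nonempty. Let $\delta=0$ if $w$ begins with $a$ and $\delta=1$ otherwise, and define $\varepsilon$ likewise from the last letter of $w$. Every letter of $\x$ other than $a$ lies between two $a$'s. Hence $\Occ_\x(w)=\delta+\Occ_\x(a^\delta wa^\varepsilon)$, and $a^\delta wa^\varepsilon=\sigma_a(w')a$ for a factor $w'$ of $\y$. If the pair $(n,s')$ works for $w'$ in $\y$, then (\ref{eq:occ}) shows that $(n+1,\sigma_a(s')a^\delta)$ works for $w$ in $\x$.

Finally, $|w'|=|w|_a+\delta+\varepsilon-1$. This is less than $|w|$ unless $w$ is a single letter different from $a$, in which case $w'=w$. Every letter occurs infinitely often in the generating sequence, so repeating the reduction leads to the empty word.
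\end{proof}

\begin{lem}\label{lem:U}
Let $j\ge0$ be an integer. Then $U(\x)\ge j+2$ if and only if there are $n\ge0$ and $X\in D_n$ such that
$$L(X)\ge j\qquad\text{and}\qquad L(M_{a_0}\cdots M_{a_{n-1}}X)\le-2.$$
\end{lem}

\begin{proof}
Suppose that the occurrences $o_0<o_1<\cdots$ of a factor $w$ form a translate of $E_n(\x)$. For $X$ as in (\ref{eq:four}) we have
\begin{equation}\label{eq:two}
\begin{aligned}
L(X)&=(k_1-k_2)-(k_3-k_4),\\
L(M_{a_0}\cdots M_{a_{n-1}}X)&=(o_{k_1}-o_{k_2})-(o_{k_3}-o_{k_4}).
\end{aligned}
\end{equation}

First let $|u|_w-|v|_w\ge j+2$ with $|u|=|v|$, and choose $n$ by Lemma~\ref{lem:occ}. There are intervals $I,J\subset\N$ of $\ell=|u|-|w|+1$ integers containing $|u|_w$ and $|v|_w$ occurrences of $w$, respectively. Since $v$ occurs infinitely often, we can take $J$ to the right of $o_0$. Let $o_{k_2}$ and $o_{k_1}$ be the first and last occurrences in $I$. Let $o_{k_4}$ be the last occurrence before $J$, and $o_{k_3}$ the first one after $J$. The first quantity in (\ref{eq:two}) is then $(|u|_w-1)-(|v|_w+1)\ge j$, and the second is at most $(\ell-1)-(\ell+1)=-2$.

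Conversely, let $n$ and $X$ be as in the statement. Then $n\ge1$, so we can choose a nonempty $w$ with $\Occ_\x(w)=E_n(\x)$. Write $X$ as in (\ref{eq:four}). Reversing the order of $k_1,\dots,k_4$ does not change $X$, and $(k_1-k_2)+(k_4-k_3)\ge0$, so we may assume $k_1\ge k_2$. The interval $[o_{k_2},o_{k_1}]$ contains $k_1-k_2+1$ occurrences of $w$. By (\ref{eq:two}), an interval of the same size fits strictly between $o_{k_4}$ and $o_{k_3}$, and it contains at most $k_3-k_4-1$ occurrences. Extending both intervals to the right by $|w|-1$ positions gives factors $u,v$ of equal length with $|u|_w-|v|_w\ge L(X)+2$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

Fix $d\ge2$ and $h\ge1$. Let $\theta=1$ if $d$ and $h$ are both odd, and $\theta=0$ otherwise. For $0\le k\le d-1$, define
$$\tau_k:=\frac{(h+4)\,k\,(d-1-k)+\theta\min\{k,d-1-k\}}{2}.$$
These are nonnegative integers with $\tau_0=0$, $\tau_1=K$, and $\tau_k=\tau_{d-1-k}$. Since $\min\{k,d-1-k\}$ is concave in $k$, they satisfy
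\begin{equation}\label{eq:concave}
2\tau_k-\tau_{k-1}-\tau_{k+1}\ge h+4\qquad(1\le k\le d-2).
\end{equation}
We say that a state $X$ is \textit{controlled} if, for all disjoint $P,R\subset\A$ with $|P|+|R|=d-1$,
\begin{equation}\label{eq:ctrl}
X(P)\le\tau_{|P|}\qquad\text{or}\qquad X(R)\ge-\tau_{|P|}.
\end{equation}
If $b$ is the one letter outside $P\cup R$, then $\rho_b(X)=X(P)+X(R)$. So an equivalent condition is that, for every $P\subsetneq\A$,
\begin{equation}\label{eq:drift}
X(P)>\tau_{|P|}\quad\Longrightarrow\quad\rho_b(X)\ge X(P)-\tau_{|P|}\ \text{ for all }b\notin P.
\end{equation}

The upper and lower bounds rest on the following two lemmas, whose proofs we defer.

\begin{lem}[Control Lemma]\label{lem:control}
Every state $X$ on an admissible path is controlled. If moreover $d\ge3$ and $X_e=K+1$ for some letter $e$, then $L(X)\ge K-h-1$.
\end{lem}

\begin{lem}[Construction Lemma]\label{lem:construct}
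Some admissible path ends at a state $Y$ with $Y_a=Y_b=L(Y)=K$ for two distinct letters $a,b$. If $d\ge3$, we can also arrange that $Y_e\le-K$ for a third letter $e$.
\end{lem}

\subsection{Upper bounds}
We first describe how a coordinate can exceed $K+1$.

\begin{lem}\label{lem:over}
Let $X^0,\dots,X^T$ be an admissible path, and suppose $X^T_e=K+j$ with $j\ge2$. Then $\rho_e(X^T)\ge-1$. If equality holds, then the last $j-2$ moves all have letter $e$.
\end{lem}

\begin{proof}
Let $s\ge1$ be least such that $X^t_e\ge K+2$ for all $s\le t\le T$. Move $s$ increases $X_e$, so it has letter $e$ and drift at least $-1$. By Lemma~\ref{lem:control} and (\ref{eq:drift}) with $P=\{e\}$, a later move with another letter has drift at least $X_e-K$. It therefore adds at least $X_e-K-2\ge0$ to $\rho_e$. Hence $\rho_e$ is nondecreasing from time $s-1$ on, and $\rho_e(X^T)\ge-1$.

If equality holds, then $\rho_e=-1$ from time $s-1$ on. During this period each move raises $X_e$ by at most $1$, so $X^s_e=K+2$. Also, every move made from a state with $X_e\ge K+3$ has letter $e$, as otherwise it would raise $\rho_e$. Let $t$ be the last time at which $X_e=K+2$. Then $T-t\ge j-2$, and all moves after time $t$ have letter $e$: the first because it changes $X_e$, and the others because they start with $X_e\ge K+3$.
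\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:letter}]
By (\ref{eq:B}) and negation, it suffices to bound $X_e$ for an endpoint $X$ of an admissible path with $L(X)=0$. If $X_e\ge K+2$, then Lemma~\ref{lem:over} gives $L(X)=X_e+\rho_e(X)\ge K+1>0$, which is false. So $X_e\le K+1$. If $X_e=K+1$ and $d\ge3$, then Lemma~\ref{lem:control} gives $K\le h+1$, which forces $d=3$ and $h\ge2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:factor}]
Put $g=\lfloor h/2\rfloor$ and suppose $U(\x)\ge K+g+3$. By Lemma~\ref{lem:U}, some admissible path visits a state $X$ with $L(X)\ge K+g+1$, makes only exact moves afterwards, and ends with $L\le-2$. If all drifts of a state are nonnegative, then exact moves preserve this property and do not decrease $L$. Therefore
\begin{equation}\label{eq:never}
\text{no state from $X$ onwards has $L\ge0$ and all drifts nonnegative.}
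\end{equation}

In particular, $\rho_e(X)\le-1$ for some $e$. Then $X_e=K+j$ with $j\ge g+2$. By Lemma~\ref{lem:over}, we have $\rho_e(X)=-1$, and the $j-2$ moves leading to $X$ have letter $e$. Suppose that $X$ is followed by exactly $i\ge0$ consecutive moves with letter $e$, leading to a state $X'$. Admissibility gives $i\le h-j+2$. Each of these moves lowers $X_e$ by $1$, so
$$X'_e=K+j-i\ge K+2j-h-2\ge K+2g+2-h\ge K+1.$$
Thus $L(X')=X'_e-1\ge0$, and the path continues from $X'$ with a letter other than $e$. By (\ref{eq:drift}), every such letter has drift at least $1$ at $X'$. After this next move, $L$ is positive and all drifts, including that of $e$, are nonnegative. This contradicts (\ref{eq:never}).
\end{proof}

\subsection{Lower bounds}\label{ss:lower}
Call a state \textit{anchored at height $y$} if $X_a=X_b=L(X)=y$ for two distinct letters $a,b$. The remaining coordinates then sum to $-y$. Whenever the coordinates outside $\{a,b\}$ have sum $-y$, the \textit{local coordinates} $(\alpha,\beta):=(X_a-y,X_b-y)$ satisfy
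$$L=y+\alpha+\beta,\qquad\rho_a=\beta,\qquad\rho_b=\alpha.$$
A move with letter $a$ or $b$ replaces $\alpha$ or $\beta$, respectively, by $\alpha+\beta+c$. These are just the rules for a two-letter alphabet. For instance, the errors $-1,2,-1,2,-2$ give
\begin{equation}\label{eq:depart}
(0,0)\xrightarrow{\,b\,}(0,-1)\xrightarrow{\,a\,}(1,-1)\xrightarrow{\,b\,}(1,-1)\xrightarrow{\,a\,}(2,-1)\xrightarrow{\,b\,}(2,-1).
\end{equation}
At an anchored state the letters $a$ and $b$ play symmetric roles. When we extend a path from such a state, we always name them so that the first new move does not repeat the preceding letter.

The reversed itinerary of any admissible path is a prefix of a generating sequence with weak partial quotients at most $h$. To prove sharpness, it is therefore enough to exhibit admissible paths to which (\ref{eq:B}) or Lemma~\ref{lem:U} applies. Both constructions below begin with the path to $Y$ from Lemma~\ref{lem:construct}.

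\begin{proof}[Proof of sharpness in Theorem~\ref{thm:letter}]
Let $d\ge3$. Apply Lemma~\ref{lem:prefix} to the two-letter generating sequence $abab\cdots$. It shows that along any sufficiently long alternating itinerary, the errors can be chosen to take $(0,0)$ to a pair with $\alpha+\beta=-K$. Performing these moves from $Y$ gives a state with $L=0$ whose $e$-coordinate is still at most $-K$. So the value $K$ is reached.

Now suppose $K\le h+1$, allowing $d=2$. From $Y$, the negative of (\ref{eq:depart}) leads to $(-2,1)$, where $L=K-1$ and $\rho_a=1$. With $h$ further moves of letter $a$ we can add to $L$ any integer in $[-h,3h]$, and in particular $1-K$. The resulting state has $L=0$ and $b$-coordinate $K+1$.
\end{proof}

\begin{proof}[Proof of the remaining assertions of Theorem~\ref{thm:factor}]
Put $g=\lfloor h/2\rfloor$ and start from $Y$. If $h=1$, perform the first three moves of (\ref{eq:depart}). If $h\ge2$, perform all five, followed by $g-1$ moves with letter $a$ and error $2$. In both cases we reach a state $X$ with local coordinates $(g+1,-1)$, so $L(X)=K+g$. Next, $g+1$ exact moves with letter $a$ lead to $(0,-1)$. The run of $a$'s has length $1$ if $h=1$ and length $2g\le h$ otherwise, so the path is admissible. Exact moves with letters $b,a,b,a,\dots$ now give
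$$(0,-1),\ (-1,-1),\ (-1,-2),\ (-3,-2),\ \dots,$$
so eventually $L\le-2$. Lemma~\ref{lem:U} yields a word with $U(\x)\ge K+g+2$.

For the last assertion, suppose that $a_m=\cdots=a_{m+k-1}=a$ and $a_{m+k}=b\ne a$. Put $j=\lceil k/2\rceil-1$. As $U(\x)\ge1$ always, we may assume $j\ge1$. Starting from $0$, make a move with letter $b$ and error $-1$, and then $j$ moves with letter $a$ and error $2$. This gives $X\in D_{m+k-j}$ with $X_a=j$, $X_b=-1$, and all other coordinates zero. After $k-j\ge j+1$ exact moves with letter $a$, all coordinates are nonpositive and $L\le-2$. Further exact moves preserve these two properties. Since $L(X)=j-1$, Lemma~\ref{lem:U} gives $U(\x)\ge j+1$.
\end{proof}

\begin{rmk}
In the first construction of this proof, continue alternating until $L\le-2$ and $L$ is below every coordinate outside $\{a,b\}$. All drifts are then nonpositive, so no further exact move can raise $L$. Hence equality holds in Theorem~\ref{thm:factor} for every generating sequence with runs of length at most $h$ that contains the reversed itinerary anywhere. In particular, a single periodic generating sequence attains the constants of both theorems.
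\end{rmk}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
We first check that $B(\x^{(1)})\le2B(\x)+1$. Let $C=B(\x)$ and $a=a_0$, and let $u,v$ be factors of $\x^{(1)}$ of equal length. By symmetry we may write $\sigma_a(u)=u'r$ with $|u'|=|\sigma_a(v)|$. The words $\sigma_a(u)$ and $\sigma_a(v)$ contain equally many $a$'s, so $|r|_a\le C$. Letters other than $a$ are never adjacent in $\x$, so $r$ contains at most $C+1$ of them. Thus $0\le|v|_a-|u|_a=|r|\le2C+1$, and $\big||u|_b-|v|_b\big|\le C+(C+1)$ for $b\ne a$. Iterating, we obtain
\begin{equation}\label{eq:levels}
B(\x^{(m)})+1\le2^m(B(\x)+1).
\end{equation}

We build the generating sequence in stages $j=1,2,\dots$. Suppose that $m$ letters have been chosen before stage $j$, and pick $h$ with $K_{d,h}\ge2^mj$. The proof of sharpness in Theorem~\ref{thm:letter} provides a word $V$, with runs of length at most $h$, such that every generating sequence beginning with $V$ has $B\ge K_{d,h}$. Moreover, $V$ begins with $\ell$ runs of length $1$, where $\ell$ is as large as we like. Choose $\ell$ so that $f(N)\ge h$ for all $N\ge\ell$. Append $V$, with its letters permuted if necessary, and then append each letter of $\A$ once, in such a way that no runs merge. The constraint $k_N\le f(N)$ is preserved. By (\ref{eq:levels}), the limiting word satisfies $B(\x)+1>j$ for every $j$.
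\end{proof}

\section{Proof of the Control Lemma}\label{sec:control}

\subsection{Outline}
We study a set $P$ whose sum exceeds its threshold, during the period after the last move with a letter in $P$. To violate (\ref{eq:ctrl}), the path would have to lower the drifts outside $P$ during this period. Only a letter of drift $1$ can do so, and it lowers the other drifts by at most $h$ in one run. We show that they start at $h+3$ or more. The next letter to be used then has drift at least $3$, and it ends the descent. The bound $h+3$ comes from comparing the thresholds for sets of sizes $|P|-1$, $|P|$, and $|P|+1$ by means of (\ref{eq:concave}).

Here is the setting for the three claims that follow. Let $P\subset\A$ have size $k$ with $1\le k\le d-2$, and put $Q=\A\setminus P$. Let $X^0,\dots,X^T$ be an admissible path with
$$X^T(P)=\tau_k+r,\qquad r\ge1.$$
Since $X^T(P)\ne0$, there is a last move $s$ with letter in $P$, and $X^s(P)=\tau_k+r$. \textit{We assume that $X^0,\dots,X^s$ are controlled.}

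\subsection{The last move inside $P$}

\begin{claim}\label{claim:Q}
We have $X^s(Q)\ge-\tau_{k-1}-2$, and hence $L(X^s)\ge\tau_k-\tau_{k-1}+r-2$.
\end{claim}

\begin{proof}
Some move increases $X(P)$, and such a move has drift at least $-1$. So there is a last move $m\le s$ whose letter $b$ lies in $P$ and whose drift is at least $-2$. Then
$$X^m(P\setminus\{b\})+X^m(Q)=\rho_b(X^m)\ge-2.$$
The disjoint sets $P\setminus\{b\}$ and $Q$ have total size $d-1$. By (\ref{eq:ctrl}), either $X^m(P\setminus\{b\})\le\tau_{k-1}$ or $X^m(Q)\ge-\tau_{k-1}$. In both cases $X^m(Q)\ge-\tau_{k-1}-2$, and we are done if $m=s$.

Suppose $m<s$. Every move after move $m$ with letter in $P$ has drift at most $-3$, and so strictly decreases $X(P)$. Move $s$ is one of these. Hence $X^t(P)\ge\tau_k+2$ for $m\le t<s$. By (\ref{eq:drift}), every move between $m$ and $s$ with letter in $Q$ has drift at least $2$, and so does not decrease $X(Q)$. Therefore $X^s(Q)\ge X^m(Q)$.
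\end{proof}

\begin{claim}\label{claim:gap}
If $r=1$ and $\rho_q(X^s)=1$ for some $q\in Q$, then $\rho_{q'}(X^s)\ge h+3$ for every other $q'\in Q$.
\end{claim}

\begin{proof}
By Claim~\ref{claim:Q}, we have $X^s_q=L(X^s)-1\ge\tau_k-\tau_{k-1}-2$. Using (\ref{eq:concave}), we obtain
$$X^s(P\cup\{q\})\ge2\tau_k-\tau_{k-1}-1\ge\tau_{k+1}+h+3.$$
Now apply (\ref{eq:drift}) to the set $P\cup\{q\}$, which has size $k+1\le d-1$.
\end{proof}

\subsection{One run is not enough}

\begin{claim}\label{claim:run}
We have $\rho_q(X^T)\ge r$ for all $q\in Q$, and $L(X^T)\ge L(X^s)-h$.
\end{claim}

\begin{proof}
All moves after time $s$ have letters in $Q$. By Observation~\ref{obs:move}, once every letter of $Q$ has drift at least $2$, neither $L$ nor any drift can decrease again. At time $s$, the drifts in $Q$ are at least $r$ by (\ref{eq:drift}). If they are all at least $2$, the claim follows.

Otherwise $r=1$ and some $q\in Q$ has drift $1$ at time $s$. By Claim~\ref{claim:gap}, the other drifts in $Q$ are then at least $h+3$. Consider the maximal, possibly empty, run of moves with letter $q$ that follows time $s$. It has at most $h$ moves. Each leaves $\rho_q=1$ and lowers $L$ and the other drifts by at most $1$. At the end of this run, $L\ge L(X^s)-h$ and the other drifts in $Q$ are at least $3$. If the path stops here, we are done. If not, the next move has drift at least $3$, so it raises $L$ and all other drifts by at least $1$. Every drift in $Q$ is then at least $2$, and the claim follows again.
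\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:control}]
The state $0$ is controlled. Suppose that $X^T$ is the first state of an admissible path that is not. Then there are disjoint sets $P,R$ with $|P|+|R|=d-1$ such that
$$X^T(P)>\tau_{|P|}\qquad\text{and}\qquad X^T(R)<-\tau_{|P|}.$$
Both sets are nonempty, so $1\le|P|\le d-2$. Since $\tau_{|P|}=\tau_{|R|}$, negating the path preserves the property of being controlled and exchanges the roles of $P$ and $R$. We may therefore assume that the letter of move $T$ is not in $P$. Then $s<T$, and we are in the setting above. For the letter $z$ outside $P\cup R$, Claim~\ref{claim:run} gives
$$X^T(P)+X^T(R)=\rho_z(X^T)\ge X^T(P)-\tau_{|P|},$$
which contradicts the choice of $R$. So all states on admissible paths are controlled.

For the second assertion, take $P=\{e\}$, so that $k=r=1$. Claims~\ref{claim:Q} and~\ref{claim:run} give $L(X^T)\ge L(X^s)-h\ge K-1-h$.
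\end{proof}

\section{Proof of the Construction Lemma}\label{sec:construct}

\subsection{Outline}
For $d=2$ we have $K=0$, and $Y=0$ works. Assume $d\ge3$. The \textit{profile} of a state anchored at height $y$ is the multiset of its coordinates with one copy of $y$ removed. It consists of $d-1$ integers with sum zero, one of which is $y$. We call a pair consisting of a profile and a height \textit{reachable} if some admissible path ends at an anchored state with these data.

We show that the height can pass freely between nearby entries of the profile, and that two entries at distance at most $h+3$ can be pushed apart. Repeating these operations spreads out the whole profile. For $d=3$, anchored states are pushed apart in a similar way in \cite{And}, using runs of unbounded length. The spreading process is closely related to the interval-firing of Galashin, Hopkins, McConville, and Postnikov \cite{GHMP}, and Lemma~\ref{lem:control} is analogous to their permutohedron non-escaping lemma. We do not use their results.

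\subsection{Changing the height and spreading the profile}
In both claims we start from a reachable profile and height $y$, with anchoring letters $a,b$. We let $y'$ be another entry of the profile, so that $X_z=y'$ for some $z\notin\{a,b\}$.

\begin{claim}\label{claim:walk}
If $|y'-y|\le h+5$, then the same profile is reachable with height $y'$.
\end{claim}

\begin{proof}
By negation we may assume $y'\ge y$. We use the itinerary $a\,b\,a^h\,z\,a$, in which the moves with letters $b$ and $z$ will leave the state unchanged. Then $\rho_a=0$ throughout, so each of the $h+2$ moves with letter $a$ can add $0$, $1$, or $2$ to $X_a=L$. Since $h+5\le2(h+2)$, we can choose these increments to have sum $y'-y$. The move with letter $b$ has drift $X_a-y\in[0,2]$, and the move with letter $z$ has drift $X_a-y'\in[-2,0]$. So the errors of these two moves can indeed cancel their drifts. At the end we have $X_a=X_z=L=y'$ and $X_b=y$.
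\end{proof}

\begin{claim}\label{claim:spread}
If $0\le y'-y\le h+3$, then the profile obtained by replacing $y,y'$ with $y-1,y'+1$ is reachable with height $y'+1$.
\end{claim}

\begin{proof}
Perform (\ref{eq:depart}), after which $X_a=y+2$, $X_b=y-1$, and $\rho_a=-1$. With $h$ moves of letter $a$ we can add to $X_a$ any integer in $[-3h,h]$. We add $y'-y-3$, so that $X_a=y'-1$. The coordinates outside $\{a,z\}$ now have sum $\rho_a-X_z=-(y'+1)$. In the local coordinates $(X_a-y'-1,X_z-y'-1)$ the state is $(-2,-1)$, and the errors $2,2,2,1$ give
$$(-2,-1)\xrightarrow{\,z\,}(-2,-1)\xrightarrow{\,a\,}(-1,-1)\xrightarrow{\,z\,}(-1,0)\xrightarrow{\,a\,}(0,0).$$
The final state is anchored at height $y'+1$ and has the required profile. The itinerary we used is $babab\,a^h\,zaza$, whose runs have length at most $h$.
\end{proof}

\subsection{Spreading as far as possible}

\begin{proof}[Proof of Lemma~\ref{lem:construct}]
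Call a profile \textit{connected} if, when it is sorted, neighbouring entries differ by at most $h+5$. By Claim~\ref{claim:walk}, a connected profile that is reachable with one height is reachable with any of its entries as height. The zero profile is connected and reachable.

Suppose that a reachable connected profile has neighbouring entries $y\le y'$ with $y'-y\le h+3$. By Claim~\ref{claim:spread}, we can replace them with $y-1$ and $y'+1$. If we keep the entries in their old order, the difference between these two is at most $h+5$, the adjacent differences lie in $[-1,h+4]$, and the rest are unchanged. The new list thus has no step longer than $h+5$, so the new profile is connected. Its sum of squares is larger by $2(y'-y)+2>0$.

There are only finitely many connected profiles, since their entries sum to zero. The process therefore stops at a reachable connected profile $y_1\ge\cdots\ge y_{d-1}$ with $y_i-y_{i+1}\ge h+4$ for all $i$. Then
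$$(d-1)y_1=\sum_{i=1}^{d-1}(y_1-y_i)\ge\frac{(h+4)(d-1)(d-2)}{2},$$
so $y_1\ge K$. In the same way, $y_{d-1}\le-K$. Let $Y$ be an endpoint of an admissible path with this profile and height $y_1$, anchored by $a$ and $b$. Since $\rho_b(Y)=0$, Lemma~\ref{lem:control} and (\ref{eq:drift}) with $P=\{a\}$ give $y_1\le K$. So $Y$ has all the required properties.
\end{proof}

\section{Avenues for Further Exploration}

Our theorems give the worst case over all words with given $d$ and $h$. Individual words can do much better: some ternary Arnoux--Rauzy words with unbounded weak partial quotients are $2$-letter-balanced \cite{BCS}. Together with Corollary~\ref{cor:growth}, this suggests that a description of the letter-balanced words must involve the order of the letters in the generating sequence as well as the lengths of its runs. We leave this problem open.

The extremal paths of \S\ref{sec:construct} alternate between two letters at the start and end of each spreading step, and may leave other letters unused for a long time. It would be interesting to find the optimal constants when every letter must appear in each window of a prescribed length, which is the setting of \cite{DHS}.

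\end{document}
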